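# A one-page proof of the Shakan–Shkredov sum–product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakan and Shkredov proved that $|A\pm A|^{35}|AA|^{26}\gtrsim|A|^{74}$ for $A\subset\mathbb F_p$ with $|A|\le p^{3/5}$. We give a short self-contained proof. It has an explicit constant, loses no logarithms, and works for $|A|\le p^{2/3}$. It uses one dimension count and the fact that a nonzero polynomial in one variable has no more roots than its degree. It quotes no incidence theorem, and it uses neither Bézout's theorem nor factorization of polynomials in several variables.

## 1. Introduction

For $A\subset\mathbb F_p$, let $A+A$, $A-A$ and $AA$ be the sets of sums, differences and products of two elements of $A$. A statement about $A\pm A$ is made for each sign. The symbol $\gg$ hides an absolute constant, and $\gtrsim$ also hides a power of $\log|A|$.

The main theorem of Shakan and Shkredov [SS] says that if $|A|\le p^{3/5}$, then

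$$|A\pm A|^{35}|AA|^{26}\gtrsim |A|^{74},\qquad\text{and in particular}\qquad |A\pm A|+|AA|\gtrsim|A|^{6/5+4/305}.\tag{1}$$

We prove the following.

**Theorem 1.** *If $A\subset\mathbb F_p$ and $|A|\le p^{2/3}$, then*
$$|A\pm A|\,|AA|\ \ge\ \tfrac1{13}\,|A|^{5/2}.$$

This contains (1) at full strength. Indeed, $|A\pm A|\ge|A|$, so

$$|A\pm A|^{35}|AA|^{26}\ \ge\ |A|^{9}\bigl(|A\pm A|\,|AA|\bigr)^{26}\ \ge\ 13^{-26}|A|^{74}.$$

The arithmetic–geometric mean inequality also gives $|A\pm A|+|AA|\ge\frac12|A|^{5/4}$, and $5/4>6/5+4/305$.

### Previous work

Roche-Newton, Rudnev and Shkredov [RRS] obtained the sum–product exponent $6/5$ from Rudnev's point–plane theorem [Ru]. The proof of (1) in [SS] combines fourth-order energies and an eigenvalue argument with the Stevens–de Zeeuw incidence bound [SZ], which itself rests on [Ru].

In smaller ranges of $|A|$, and up to logarithms, the exponent was then raised to:

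- $39/32$ by Chen, Kerr and Mohammadi [CKM], who also extended (1) to $|A|<p^{2/3}$;
- $11/9$ by Rudnev, Shakan and Shkredov [RSS];
- $5/4$ by Mohammadi and Stevens [MS], for $|A|\ll p^{1/2}$.

These three papers also depend on [Ru] and [SZ].

In September 2026, Lewko [Le] and, independently, Miao and Xie [MX] proved that $m$ points and $n$ lines in $\mathbb F_p^2$ have

$$O\bigl((mn)^{2/3}+m+n+mn/p\bigr)\tag{2}$$

incidences. Yu [Yu] explains and extends both proofs. Elekes's construction [El] turns (2) into Theorem 1, up to the constant, and Miao and Xie obtain the exponent $5/4$ for $|A|\le p^{2/3}$ in this way. With further arguments, Lewko reaches $52/41-\varepsilon$ for $|A|\le p^{41/71}$ and $49/38-\varepsilon$ for $|A|\le p^{1/3}$.

The simplest previous route to (1) that I know is Lewko's proof of (2) followed by Elekes's construction.

### What is new

The contribution is the proof, not the inequality. Both [Le] and [MX] construct a polynomial in three variables and then apply a Bézout-type theorem to it and one of its derivatives. This requires a study of its irreducible factors and a separate count for the exceptional ones. We replace that whole stage by **a root count for $UV'-U'V$, where $U$ and $V$ are polynomials in one variable attached to a single line**. Section 3 gives a detailed comparison.

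The following ideas are borrowed.

- Interpolation with a slope variable (Step 1 below) and high-order vanishing at a point on many lines (equation (4)) are taken from [Le]. See also [MX].
- Differentiating a vanishing polynomial of least degree comes from the proofs of the joints theorem in [KSS] and [Qu].
- Counting multiple roots with a Wronskian is classical, as in the Mason–Stothers theorem.
- The points and lines in Section 2.3 are those of Elekes [El].

Pham, Shen, Tran and Xue [PSTX] also combine a minimal polynomial with Wronskians in their work on distance problems, and I claim no priority for that combination. They impose vanishing conditions at points, re-establish them for partial derivatives, and use Wronskians of general order. Here the conditions are imposed on lines, and one line and a $2\times2$ Wronskian suffice.

Everything that we use is proved below.

## 2. The proof

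All polynomials have coefficients in $\mathbb F_p$. Identities between them are identities of formal polynomials. Primes and the subscripts $y,z$ denote formal derivatives.

### 2.1. A lemma in one variable

**Lemma 2.** *Let $e,h$ be positive integers with $eh\le p$. Let $U,V\in\mathbb F_p[x]$ have degree less than $eh$, with $U\ne0$. Then fewer than $2h$ elements $u\in\mathbb F_p$ satisfy*

$$(x-u)^{e+1}\ \big|\ V-uU.\tag{3}$$

*Proof.* Suppose that $2h$ elements $u$ satisfy (3). Choose $\lambda\in\mathbb F_p$ so that $V_0=V-\lambda U$ has no term of degree $\deg U$.

If $V_0=0$, then $V-uU=(\lambda-u)U$. So $U$ has at least $2h-1\ge h$ roots of multiplicity greater than $e$, contrary to $\deg U<eh$.

Hence $V_0\neq0$. Put

$$W=UV'-U'V.$$

Subtracting a constant multiple of $U$ from $V$ does not change $W$. Replacing $V$ by $V_0$ shows that $W\ne0$. Indeed, the coefficient of $x^{\deg U+\deg V_0-1}$ is $\deg V_0-\deg U$ times the leading coefficients of $U$ and $V_0$, and $0<|\deg V_0-\deg U|<p$.

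Replacing $V$ by $V-uU$ shows that $(x-u)^e$ divides $W$ for each of the $2h$ elements $u$. This contradicts $\deg W<2eh$. ∎

### 2.2. Points and lines

Let $I(P,L)$ be the number of pairs $(q,\ell)\in P\times L$ with $q\in\ell$.

**Proposition 3.** *Let $e,h$ be positive integers with $eh\le p$. Let $P\subset\mathbb F_p^2$, and let $L$ be a set of at most $e^2h/2$ non-vertical lines. Then*
$$I(P,L)\le 2e|P|+2h|L|.$$

*Proof.* Fix $e,h$ and take a counterexample with $|P|+|L|$ least. Then $P$ and $L$ are nonempty. Every point of $P$ lies on more than $2e$ lines of $L$, and every line of $L$ contains more than $2h$ points of $P$. Otherwise, deleting that point or line would give a smaller counterexample.

For a polynomial $F(x,y,z)$ and a line $\ell$ with equation $y=sx+t$, write

$$F|_\ell=F(x,\,sx+t,\,s)\in\mathbb F_p[x].$$

**Step 1: choose a polynomial.** Put $d=eh$. Consider the space spanned by the monomials $x^\alpha y^\beta z^\gamma$ with $\alpha+\beta<d$ and $\gamma<e$. Its dimension is $ed(d+1)/2>d|L|$.

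For $F$ in this space, $F|_\ell$ has degree less than $d$, so $F|_\ell=0$ amounts to $d$ homogeneous linear equations. The space therefore contains a nonzero $F$ with $F|_\ell=0$ for all $\ell\in L$. Choose such an $F$ of least degree in $y$.

**Step 2: choose a line.** The polynomial $F$ involves $y$. Otherwise it would be a polynomial in $z$ of degree less than $e$, with coefficients in $\mathbb F_p[x]$, that vanishes at every slope occurring in $L$. This is impossible, since the lines through one point of $P$ already have more than $2e$ slopes.

Thus $0<\deg_yF<p$, so $F_y\ne0$. Also, $F_y$ lies in the same space and has smaller degree in $y$. By minimality, there is a line $\ell\in L$ with $F_y|_\ell\ne0$. Fix this line, let $s$ be its slope, and put

$$U=F_y|_\ell\ne0,\qquad V=(xF_y+F_z)|_\ell .$$

Both have degree less than $d=eh$.

**Step 3: rotate the line about each of its points.** Let $(u,v)\in P\cap\ell$. Restrict $F$ to the line of variable slope $z$ through this point, and expand in powers of $x-u$:

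$$F\bigl(x,\ v+z(x-u),\ z\bigr)=\sum_{j\ge0}g_j(z)\,(x-u)^j .$$

We have $\deg g_j<e+j$, because $\deg_zF<e$ and each factor $z$ coming from the second argument is accompanied by a factor $x-u$.

The left side becomes zero when $z$ is the slope of a line of $L$ through $(u,v)$. So each $g_j$ has more than $2e$ roots, which forces $g_0=\dots=g_e=0$. That is,

$$(x-u)^{e+1}\ \big|\ F\bigl(x,\ v+z(x-u),\ z\bigr).\tag{4}$$

Differentiate with respect to $z$ and then set $z=s$. Both operations preserve divisibility by $(x-u)^{e+1}$. Since $y=v+s(x-u)$ is the line $\ell$, we obtain

$$(x-u)^{e+1}\ \big|\ \bigl((x-u)F_y+F_z\bigr)\big|_\ell=V-uU .$$

The set $P\cap\ell$ has more than $2h$ points, and their first coordinates $u$ are distinct. This contradicts Lemma 2. ∎

### 2.3. Proof of Theorem 1

Let $N=|A|$ and $P=(A\pm A)\times AA$. Since $|P|\ge N^2$, we may assume that $N>169$.

Let $L$ consist of the lines

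$$y=c(x\mp b),\qquad b\in A,\quad c\in A\setminus\{0\}.$$

These lines are distinct, so $N(N-1)\le|L|\le N^2$. Each contains the $N$ points $(a\pm b,\,ca)\in P$ with $a\in A$. Hence $I(P,L)\ge N|L|$.

Take $e=\lfloor3\sqrt N\rfloor$ and $h=\lceil N/4\rceil$. Then

$$e^2\ge9N-6\sqrt N\ge8N,\qquad \frac N4\le h\le\frac{N+3}4\le\frac N3 .$$

So $e^2h/2\ge N^2\ge|L|$ and $eh\le N^{3/2}\le p$. Proposition 3 now gives $N|L|\le2e|P|+2h|L|$. Therefore

$$|A\pm A|\,|AA|=|P|\ \ge\ \frac{(N-2h)|L|}{2e}\ \ge\ \frac{(N-3)N(N-1)}{12\sqrt N}\ \ge\ \frac{1-4/N}{12}\,N^{5/2}\ \ge\ \frac{N^{5/2}}{13}.$$

This proves Theorem 1, and with it (1). ∎

## 3. Comparison and remarks

Nothing in this section is needed for the proof.

**What has been removed.** After the interpolation and the divisibility (4), Lewko's proof [Le, §§3–4] takes five further steps.

1. It replaces the polynomial by its squarefree part.
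2. It passes to the field $\mathbb F_p(z)$, and uses Gauss's lemma to keep the polynomial squarefree there.
3. It removes the factors that are constant in the direction $(1,z)$, and shows that what remains is coprime to its derivative in that direction.
4. It proves a Bézout-type bound, with multiplicities, for this coprime pair.
5. It counts separately the incidences at points where the polynomial in (4) is identically zero.

The proof in [MX] also factors the polynomial. It uses a bihomogeneous Bézout theorem or a Sylvester resultant for one group of factors, and an incidence bound on a dual curve for the other.

None of these steps occurs here. In their place are two minimal choices, one differentiation of (4), and Lemma 2.

**The shorter argument still gives (2).** Given $m\ge1$ points and $n\ge1$ non-vertical lines in $\mathbb F_p^2$, take

$$e=\bigl\lceil\max\{(n^2/m)^{1/3},\,4n/p\}\bigr\rceil,\qquad h=\lceil2n/e^2\rceil .$$

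If $e>p$, the conclusion of Proposition 3 is trivial, since a point lies on only $p$ non-vertical lines. Otherwise $eh\le\max\{e,4n/e\}\le p$, and the proposition applies. In both cases the number of incidences is at most

$$2em+2hn\le6(mn)^{2/3}+2m+2n+8mn/p .$$

Vertical lines add at most $m$ incidences. This recovers (2), though with larger constants than those of [Le].

**The variants mentioned in [SS].** Since $|AA|\ge|A|$, Theorem 1 also gives $|A\pm A|^{26}|AA|^{35}\ge13^{-26}|A|^{74}$. For $A\ne\{0\}$, one may replace $AA$ by the ratio set $A/A$ throughout, by using the lines $y=(x\mp b)/c$ in Section 2.3.

**The characteristic.** It is used only to ensure that $F_y\ne0$ and $W\ne0$. So Section 2 holds for finite sets in any field of characteristic $p$, and in characteristic zero with no size restriction. Some degree restriction is necessary in Lemma 2: for $U=1$ and $V=x^p$, we have $V-uU=(x-u)^p$ for every $u\in\mathbb F_p$.
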